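\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\area}{\operatorname{area}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Resonances of finite and infinite order]{Resonances of finite and infinite order for strong magnetic fields on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asselle and Benedetti found trapping regions and infinitely many periodic orbits at every low speed for non-resonant magnetic systems on closed surfaces. We extend their theorem to resonances of any finite order, which covers all rotationally symmetric systems. We then show that the hypothesis cannot be removed: resonances of infinite order exist, and the conclusion fails for a generic one with non-constant magnetic field. We also prove their conjecture on periodic orbits of resonant systems.
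\end{abstract}
\maketitle

\section{Introduction}
\subsection{The setting}
Consider a smooth Riemannian metric $g$ and a smooth function $b\not\equiv0$ on a closed, connected, oriented surface $M$. The magnetic geodesics of the system $(g,b)$ are the solutions of
\[
\nabla_{\dot\gamma}\dot\gamma=b(\gamma)\dot\gamma^\perp .
\]
Their speed $s$ is constant. When $s$ is small they describe little loops, whose centres drift along the level sets of $b$, or of the Gaussian curvature $K$ if $b$ is constant. We ask whether this picture persists for all time. We write $\mu$ for the area form and put $\sigma=b\mu$.

\begin{dfn}\label{d:conf}
An embedded circle $L\subset\{b\ne0\}$ is \emph{confining} if each neighbourhood $U$ of $L$ contains a neighbourhood $U'$ of $L$ such that, for every sufficiently small $s$,
\begin{enumerate}
\item $U$ contains infinitely many periodic magnetic geodesics of speed $s$ homotopic to multiples of $L$;
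\item no magnetic geodesic of speed $s$ which meets $U'$ ever leaves $U$.
\end{enumerate}
\end{dfn}

If $b$ and $K$ are both constant, all circles are confining. For the other systems, Asselle and Benedetti \cite[Theorem 1.4]{AB} proved that a confining circle exists, except possibly in the following \emph{resonant case}: $M=S^2$, $b$ has no zeros, and the Hamiltonian flow on $(S^2,\mu)$ of $b^{-2}$, or of $K$ if $b$ is constant, is non-trivial and fully periodic. The Hamiltonian then has exactly two critical points, the \emph{poles}, and they are non-degenerate. We orient $S^2$ so that $b>0$.

To measure how resonant such a system is, we use the normal form of Lemma~\ref{l:nf}. It reduces the drift to the flow of a formal Hamiltonian on $S^2$,
\[
H_s=\tfrac12s^2W_s,\qquad W_s=b^{-1}+s^2W_2+s^4W_4+\cdots ,
\]
where $W_2=-K/(4b^3)$ if $b$ is constant. Put $F_s=W_s$ and $\ell=2$ if $b$ is not constant, and $F_s=s^{-2}(W_s-b^{-1})$ and $\ell=4$ otherwise. Let $H$ be the value of $H_s$ on $\{F_s=x\}$, let $\Omega=-K\mu$, and define
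\begin{equation}\label{e:I}
I(s,x)=\int_{\{F_s\le x\}}(\sigma-H\Omega)=\sum_{j\ge0}s^{2j}I_j(x),\qquad \min F_0<x<\max F_0 .
\end{equation}
Such formulas are read by truncating $F_s$ and expanding in $s$. The period of the drift is $2s^{-\ell}\p_xI$, so $I_0$ is affine in the resonant case.

\begin{dfn}
In the resonant case, the \emph{order} of $(g,b)$ is the least $k$ such that $I_k$ is not affine, and is infinite if there is no such $k$. The remaining systems for which $b$ and $K$ are not both constant have order zero.
\end{dfn}

\subsection{The results}
The theorem of Asselle and Benedetti is the case of order zero in our first statement.

\begin{thm}\label{t:finite}
Every magnetic system of finite order has a confining circle. If the order is $k\ge1$, then $\{F_0=x_0\}$ is confining whenever $I_k''(x_0)\neq0$.
\end{thm}

One would like to have this conclusion with no hypothesis at all. Our main result says that this is impossible. Let $\mathcal Z$ be the set of systems of infinite order with $b$ positive and non-constant, endowed with the $C^\infty$-topology.

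\begin{thm}\label{t:infinite}
There are systems of every finite order, and $\mathcal Z$ is a non-empty Baire space. Each system in a residual subset of $\mathcal Z$ admits speeds $s_n\to0$ with the following property: given a neighbourhood of the two poles, for $n$ large \emph{every} magnetic geodesic of speed $s_n$ enters it. Such a system has no confining circle.
\end{thm}

In particular, both (1) and (2) of Definition~\ref{d:conf} fail for every circle avoiding the poles. The examples cannot be symmetric.

\begin{thm}\label{t:rot}
A rotationally symmetric system on $S^2$ for which $b$ and $K$ are not both constant has order at most two. Hence every rotationally symmetric system on $S^2$ has a confining circle, and infinitely many periodic magnetic geodesics at every low speed.
\end{thm}

Finally, it is conjectured in \cite[Section 5]{AB} that resonant systems have infinitely many periodic orbits along some sequence of speeds tending to zero. More is true.

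\begin{thm}\label{t:dense}
For every magnetic system with $b\not\equiv0$ there is $s_*>0$ such that the speeds carrying infinitely many periodic magnetic geodesics are dense in $(0,s_*)$.
\end{thm}

\begin{rmk}
We do not decide whether systems of infinite order have infinitely many periodic orbits, somewhere on the sphere, at \emph{every} low speed. By Theorem~\ref{t:finite} they are the only systems for which this is open. \qed
\end{rmk}

The heart of the paper is Theorem~\ref{t:flex}, a Borel-type theorem by which all the $I_j$ can be prescribed at once, up to their jets at the endpoints and their means. It rests on the fact that a rapidly oscillating perturbation changes $I_j$ through a quadratic form which is indefinite for every $j\geq1$. Once all the twist has been removed, a tiny wave in resonance with the gyration drives the orbits across the level sets of $b$.

Let us compare with earlier work. Trapping by invariant tori goes back, in this setting, to Castilho \cite{Cas} and to \cite{AB21,AB}, where the leading term of the normal form is used. Normal forms to all orders are classical \cite{Kru,RV}; we rederive the version we need. On $S^2$ with $b>0$, Benedetti \cite{Ben1} proved that low speeds carry two or infinitely many periodic orbits, and he found examples with two at a single speed \cite{Ben2}. For symmetric resonant systems with non-constant $b$, infinitely many orbits were known along a sequence of speeds \cite[Section 5]{AB}; see also the first-order twist criterion in \cite{Ben3}. One short periodic orbit at every low speed exists in any dimension \cite{ABM}. Theorem~\ref{t:dense} follows quickly from \cite{Ben1} and a theorem of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL}. The use of oscillations for their quadratic effect is due to Nash \cite{Nash}, our iteration is arranged as in H\"ormander \cite{Hor}, and the use of resonant perturbations is in the spirit of Anosov and Katok \cite{AK}. Bessel functions play a related role in the construction of Zoll systems in \cite{ABB}.

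\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{s:nf} constructs the normal form and computes the variation of $I$.
\item Section~\ref{s:twist} contains the proofs of Theorems~\ref{t:finite}, \ref{t:rot} and~\ref{t:dense}.
\item Section~\ref{s:flex} shows how to prescribe the functions $I_j$.
\item Section~\ref{s:inf} proves Theorem~\ref{t:infinite}.
\end{itemize}

\section{The Hamiltonian normal form to all orders}\label{s:nf}
In this section $M=S^2$, $b>0$ and $w=1/b$. Let $\pi:SM\to M$ be the unit tangent bundle, with points $(q,\xi)$, Hilbert form $\lambda$ and generator $V$ of the fibre rotations. We omit $\pi^*$ from the notation. Magnetic geodesics of speed $s$ lift to the characteristics of
\[
\omega_s=s\,\dd\lambda-\sigma .
\]
Fix a connection form $\tau$, so that $\tau(V)=1$, and put $\Omega=\dd\tau$. Then $\int_M\Omega=-4\pi$, and $\Omega=-K\mu$ for the Levi-Civita connection, which is our default choice. We orient $SM$ by $\tau\wedge\mu$. In an isothermal chart we write
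\[
g=A^2|\dd q|^2,\qquad\sigma=B\,\dd q_1\wedge\dd q_2,\qquad\tau=\dd\theta+\tau',
\]
where $\theta$ is the angle of $\xi$. Thus $w=A^2/B$.

\subsection{The construction}
\begin{lem}\label{l:nf}
There are a formal diffeomorphism $\Psi_s$ of $SM$ with $\Psi_0=\mathrm{id}$ and an even formal series $W_s=w+O(s^2)$ of functions on $M$ such that, with $H_s=\frac12s^2W_s$,
\[
\Psi_s^*\omega_s=\dd(H_s\tau)-\sigma .
\]
Put $\cW_s=W_s\circ\pi\circ\Psi_s^{-1}$. Then the following hold.
\begin{enumerate}[(a)]
\item If $\vartheta$ is a primitive of $\sigma$ on an open set, then $\Psi_s^*(s\lambda-\vartheta)-(H_s\tau-\vartheta)$ is exact.
\item The coefficients of $s^n$ in $W_s$ and $\cW_s$ are universal polynomials in $B^{-1}$, $\cos\theta$, $\sin\theta$ and the jets of $A,B,\tau'$. Each monomial contains exactly $n$ derivatives, a factor $\tau'$ counting as one.
\item Up to terms in which $(\delta A,\delta B)$ is differentiated fewer than $n$ times, the first variation of these coefficients is the coefficient of $s^n$ in
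\begin{equation}\label{e:larmor}
2w\,\langle\delta A\rangle_{\p D}/A-w\,\langle\delta B\rangle_D/B .
\end{equation}
Here $A,B,w$ are evaluated at $q$, brackets denote means, and $D$ is the Euclidean disc of radius $sA/B$, centred at $q$ for $W_s$ and at $q+sw\xi^\perp$ for $\cW_s$.
\end{enumerate}
Moreover $\pi\Psi_s(q,\xi)=q-sw\xi^\perp+O(s^2)$.
\end{lem}
\begin{proof}
Start with $\eta_s=s\lambda$. Suppose that $\omega_s$ has been transformed into $\dd\eta_s-\sigma$, where the coefficients of $\eta_s$ of order less than $n$ are products of $\tau$ with functions on $M$. The coefficient of $s^n$ can be written uniquely as $h\tau+\dd S+\iota_Y\sigma$, where $h$ is a function on $M$, $S$ has zero mean on the fibres and $\tau(Y)=0$. Let $\varphi_t$ be the flow of $Y$. Pull back by $\varphi_{s^n}$ and replace $\eta_s$ by
\[
\varphi_{s^n}^*\eta_s-\int_0^{s^n}\varphi_t^*\iota_Y\sigma\,\dd t-s^n\dd S .
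\]
This normalizes the order $n$, and changes $\eta_s-\vartheta$ only by the pull-back and an exact form. We obtain the normal form and (a). The first vector field $Y$ projects to $-w\xi^\perp$. The map $\xi\mapsto-\xi$ exchanges $s$ and $-s$ and commutes with the construction, so $H_s$ is even.

Give weight $1$ to $\p_{q_i}$ and to the coefficients of $\tau'$, and weight $-1$ to $s$ and $\dd q_i$. By induction $\eta_s$ has weight $-2$ and each $s^nY$ has weight $0$. This proves (b).

By (b), we may compute $W_0$ and the terms in (c) at a system with $A,B$ constant and $\tau'=0$. There the first step gives $\Psi_s(q,\xi)=(q-sw\xi^\perp,\xi)$ and $\eta_s=\frac12s^2w\,\dd\theta$, and the later steps are trivial. The fibre over $q$ is sent to the closed characteristic over the circle $\p D$ centred at $q$. By (a), $2\pi H_s(q)$ is the integral of $s\lambda-\vartheta$ over the image of the fibre. Closed characteristics are critical points of this integral, so $2\pi\,\delta H_s=s\int_{\p D}\delta A-\int_D\delta B$. This is \eqref{e:larmor}. As the unperturbed $W_s$ is constant, $\delta\cW_s=\delta W_s\circ\pi\circ\Psi_s^{-1}$.
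\end{proof}

Stopping after finitely many steps gives a true diffeomorphism and an error $O(s^N)$ in any fixed $C^r$-norm. The error is uniform on a small $C^R$-ball of systems, with $R$ depending on $N$ and $r$. We call this the normal form \emph{truncated at order $N$}.

The form $\sigma$ has a $V$-invariant primitive $\vartheta$ on $SM$. By Stokes' theorem, the primitives $s\lambda-\vartheta$ and $H_s\tau-\vartheta$ have the same contact volume. Since $\lambda\wedge\dd\lambda=-\tau\wedge\mu$ and $\lambda\wedge\sigma=0$, this reads
\begin{equation}\label{e:vol}
\int_M\big(W_s\sigma-\tfrac14s^2W_s^2\Omega\big)=\area(g).
\end{equation}
If $b$ is constant, then $W_2$ is a local isometry invariant containing two derivatives, hence a constant multiple of $K$. Now \eqref{e:vol} gives $W_2=-K/(4b^3)$.

\begin{rmk}\label{r:dyn}
In an isothermal chart on the complement of the maximum of $F_0$, the normal form is $\dd H_s\wedge\dd\theta-\sigma_s$, where $\sigma_s=\sigma-\dd(H_s\tau')$. Its characteristics, parametrized by $\theta$, project to the Hamiltonian flow of $H_s$ for $\sigma_s$. By Stokes' theorem $I(s,x)$ is the $\sigma_s$-area of $\{F_s\le x\}$. The period is the derivative of the area with respect to the energy \cite[Lemma 2.8]{AB}, so on $\{F_s=x\}$ it equals $2s^{-\ell}\p_xI(s,x)$. \qed
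\end{rmk}

\subsection{The variation of the invariants}
We call $u=(g,\sigma)$ \emph{simple} if $w$ has exactly two critical points, again called poles, and both are non-degenerate. Let $x_-<x_+$ be the critical values and $\Sigma=\int_M\sigma$. For such systems we define $I$ by \eqref{e:I} with $F_s=W_s$.

\begin{lem}\label{l:ends}
The functions $I_j$ are smooth on $[x_-,x_+]$. The Taylor series of $I$ at $x_-$ and of $I-\Sigma$ at $x_+$ depend only on the jets at the poles. If $x_\pm(s)$ are the extreme values of $W_s$, then
\begin{gather}
I(s,x_-(s))=0,\qquad I(s,x_+(s))=\Sigma+2\pi s^2x_+(s),\label{e:ends}\\
\int_{x_-(s)}^{x_+(s)}I(s,x)\,\dd x=\Sigma x_+(s)+\pi s^2x_+(s)^2-\area(g).\label{e:mean}
\end{gather}
\end{lem}
\begin{proof}
The first two claims follow from the Morse lemma with parameters and Lemma~\ref{l:nf}(b). The equations \eqref{e:ends} hold by definition, and \eqref{e:mean} follows from \eqref{e:vol} and Fubini's theorem.
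\end{proof}

A \emph{perturbation} $v=(f,\alpha)$ consists of a function and a one-form on $M$, and we put
\[
u+v=\big((1+f)^2g,\ \sigma+\dd\alpha\big).
\]
We identify the unit bundles by rescaling and keep $\tau$ fixed. Then $\omega_s$ changes by $\dd(sf\lambda-\alpha)$.

\begin{lem}\label{l:var}
The series $I$ does not depend on $\tau$. Along the path $u+tv$ we have, for every test function $\chi$,
\begin{equation}\label{e:var}
\frac{\dd}{\dd t}\int_\R\chi I\,\dd x=-\int_{SM}\chi(\cW_s)\,\Xi,\qquad \Xi=\frac1\pi(1+tf)\big(f-s^{-1}\alpha(\xi)\big)\,\tau\wedge\mu .
\end{equation}
Here $\xi$ and $\mu$ refer to $g$, while $\cW_s$ refers to $u+tv$.
\end{lem}
\begin{proof}
Consider a family with $\dot\omega_s=\dd\eta$, $\dot\sigma=\dd\alpha$ and $\dot\tau=\beta$, and write $\bar\omega=\dd(H_s\tau)-\sigma$. Differentiate the normal form in $t$. Since $H^1(SM;\R)=0$, we get
\[
\Psi_s^*\eta=\dot H_s\tau+H_s\beta-\alpha+\iota_Y\bar\omega+\dd S
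\]
for some $Y$ and $S$. Wedge with $\chi(W_s)\bar\omega$ and integrate. The last two terms drop out, because $\iota_Y\bar\omega\wedge\bar\omega=0$ and $\dd W_s\wedge\bar\omega=0$. Hence
\[
\int_{SM}\chi(\cW_s)\,\eta\wedge\omega_s=2\pi\int_M\chi(W_s)\big[\dot H_s(H_s\Omega-\sigma)+(H_s\beta-\alpha)\wedge\dd H_s\big].
\]
On the other hand
\[
\int_\R\chi I\,\dd x=\int_M\Big(\int_{W_s}^\infty\chi\,\dd x\Big)\sigma-\frac{s^2}2\int_M\Big(\int_{W_s}^\infty x\chi\,\dd x\Big)\Omega ,
\]
which makes sense whether or not the system is simple. Differentiating and integrating by parts, we find that $\int\chi(\cW_s)\eta\wedge\omega_s=\pi s^2\frac{\dd}{\dd t}\int\chi I\,\dd x$. The case $\eta=0$ is the first claim. For $\eta=sf\lambda-\alpha$ one has $\eta\wedge\omega_s=-\pi s^2\,\Xi$.
\end{proof}

\section{The twist theorem and periodic orbits}\label{s:twist}
In this section we prove the three positive results. By \cite{AB} only the resonant case has to be considered.

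\begin{proof}[Proof of Theorem~\ref{t:finite}]
Truncate the normal form at an order $N$ much larger than $k$. Near $\{F_0=x_0\}$ use the coordinate $x=F_s$ and an angle $\varphi\in\R/\mathbb Z$ which is linear along the flow of $H_s$. By Remark~\ref{r:dyn}, the return map $P_s$ of $\omega_s$ to $\{\theta=0\}$ is
\[
P_s(x,\varphi)=\big(x,\ \varphi+\pi s^\ell/\p_xI(s,x)\big)+O(s^N).
\]
As $I_0,\dots,I_{k-1}$ are affine, $1/\p_xI=c(s)+s^{2k}(h(x)+O(s))$, where $c$ does not depend on $x$ and $h'=-I_k''/(I_0')^2$. Let $n=\lfloor s^{-\ell-2k}\rfloor$. The first $n$ iterates of the unperturbed map have uniformly bounded derivatives, so in any fixed $C^r$-norm
\[
P_s^n(x,\varphi)=\big(x,\ \varphi+c_s+\pi h(x)\big)+O(s),\qquad c_s\in\R/\mathbb Z .
\]
This map is exact symplectic, because $\omega_s$ is exact, and $h'(x_0)\ne0$. Moser's twist theorem \cite{Mos} gives, for all small $s$, invariant curves close to any two prescribed levels near $x_0$, one on each side. Their rotation numbers differ. During $n$ returns $x$ varies by $O(s)$, so an orbit starting between the curves stays forever in an $O(s)$-neighbourhood of the annulus they bound. This gives property (2). The Poincar\'e--Birkhoff theorem \cite{Gole} gives periodic points in the annulus with infinitely many rotation numbers, which is property (1).
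\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rot}]
If $b$ is constant, the order is zero by \cite[Theorem 5.1]{AB}. Otherwise, suppose that we are in the resonant case and that $I_0,I_1,I_2$ are affine. Write $g=\dd r^2+P\,\dd\varphi^2$ and $\sigma=\dd z\wedge\dd\varphi$, and regard $P$ and $w$ as functions of $z$. The function $c=z-s\lambda(\p_\varphi)$ is a first integral.

The construction in Lemma~\ref{l:nf} commutes with rotations, so $c\circ\Psi_s=z-H_s\tau(\p_\varphi)$ is a function of $r$. Thus $\Psi_s$ maps the tori $\{W_s=x\}$ to level sets of $c$. Compare the two periods of $s\lambda-z\,\dd\varphi$ on these tori by Lemma~\ref{l:nf}(a). The rotation orbit shows that $I=\pm2\pi c$ up to a constant and a constant multiple of $s^2x$. The fibre gives
\[
x=\frac2{\pi s^2}\int\sqrt{\big(s^2P-(z-c)^2\big)_+}\ \frac wP\,\dd z=\sum_{j\ge0}C_js^{2j}(wP^j)^{(2j)}(c),\qquad C_j>0 .
\]
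To see the expansion, integrate against a test function of $c$ and Taylor expand the latter at $z$.

By assumption $x$ is affine in $c$ up to $O(s^6)$. So $w$, $wP$ and $wP^2$ are polynomials in $z$ of degrees at most $1$, $3$ and $5$. Since $(wP)^2=w\cdot wP^2$, the non-constant polynomial $w$ divides $wP$. Hence $P$ is quadratic. It vanishes at both poles, so $|P'|$ takes the same value at them. But $\dd z=b\sqrt P\,\dd r$, and smoothness of $g$ gives $|P'|=2w$ at each pole. Thus the affine function $w$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
Near the minimum of $F_0$, the return map to $\{\theta=0\}$ is smooth in $s$ and has the form $\mathrm{id}+s^\ell(X+O(s))$. Here $X$ is a non-zero multiple of the Hamiltonian vector field of $F_0$, so it has a non-degenerate elliptic zero. By the implicit function theorem there is a smooth family of fixed points. Their eigenvalues are $e^{\pm i\rho(s)}$, where $\rho(s)=s^\ell\tilde\rho(s)$ with $\tilde\rho$ smooth and $\tilde\rho(0)\ne0$. So $\rho$ is strictly monotone for small $s>0$, and $\rho(s)\in2\pi\mathbb Q$ for a dense set of speeds.

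For small $s$, the characteristics of $\omega_s$ are the Reeb orbits of a contact form, and there are either two or infinitely many simple closed ones \cite{Ben1}. A contact form on a closed three-manifold with exactly two simple Reeb orbits has both of them irrationally elliptic \cite[Theorem 1.2]{CHHL}. So there are infinitely many whenever $\rho(s)\in2\pi\mathbb Q$.
\end{proof}

\section{Prescribing the invariants}\label{s:flex}
In this section $u$ is a fixed simple system. Off the poles we use coordinates $x=w$ and $y\in\R/2\pi\mathbb Z$, chosen so that $(|x-x_\pm|^{1/2},y)$ are polar coordinates of a Morse chart near each pole. Then $\sigma=\varrho\,\dd x\wedge\dd y$, where we may assume that $\varrho$ is smooth and positive on $M$. The \emph{sector} over a short interval $Y$ is the closure of $\{y\in Y\}$. Let $\cF$ be the Fr\'echet space of smooth functions on $[x_-,x_+]$ that are flat at both endpoints.

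A perturbation $v=(f,\alpha)$ is \emph{admissible} if it is flat at the poles, $|f|\le\frac12$, $|\dd\alpha/\sigma|\le\frac12$, and the function $w$ of $u+v$ has $x$-derivative at least $\frac12$. Then $u+v$ is simple, and we put
\[
G_0(v)=I_0^{u+v}-I_0^u,\qquad G_j(v)(x)=\int_{x_-}^x\big(I_j^{u+v}-I_j^u\big)\quad(j\ge1).
\]
By Lemma~\ref{l:ends}, all $G_j(v)$ belong to $\cF$. By \eqref{e:var} and the locality of $\cW_s$, the map $G=(G_j)_{j\ge0}$ is \emph{additive} on perturbations supported over disjoint intervals $Y$. By continuity this extends to $C^\infty$-convergent series of such perturbations, whose sums are again admissible.

\begin{thm}\label{t:flex}
Fix a sector, and let $e=(e_j)_{j\ge0}$ be a sequence in $\cF$.
\begin{enumerate}[(i)]
\item If $e_0=0$, there is an admissible $v$ supported in the sector with $G(v)=e$.
\item For all $R\in\N$ and $\delta>0$ there is a neighbourhood $\mathcal N$ of $0$ in $\cF^{2R+2}$ such that, if $(e_0,\dots,e_{2R+1})\in\mathcal N$, there is an admissible $v$ supported in the sector with $G(v)=e$ and $\|v\|_{C^R}<\delta$.
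\end{enumerate}
\end{thm}

\subsection{Oscillating perturbations}
Fix $k\ge1$. In exponents, $C$ denotes numbers that depend only on $k$. Let $m\ge\Lambda$ be large parameters and put $X_\Lambda=[x_-+\Lambda^{-1},x_+-\Lambda^{-1}]$. We write $h=O_\Lambda(\delta)$ if $|\p_x^rh|\le C_r\Lambda^r\delta$ for all $r\geq0$, with $C_r$ independent of the parameters. On $\{x\in X_{2\Lambda}\}$, smooth functions on $M$ and their $y$-derivatives are $O_\Lambda(1)$. The fields $\p_{q_i}$ are combinations of $\p_x$ and $\p_y$ whose coefficients, with their $y$-derivatives, are $O_\Lambda(\Lambda^{1/2})$. We use one isothermal chart containing the sector.

We say that $v=(f,\alpha_1\dd x)$ has \emph{size} $(\epsilon,m)$ if it is supported in $\{x\in X_{2\Lambda}\}$ and $\p_y^rf$ and $m\,\p_y^r\alpha_1$ are $O_\Lambda(\epsilon m^r)$ for all $r$. Push-forwards of forms on $SM$ by functions are identified with their densities on $\R$, and $[s^n]$ extracts a coefficient.

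\begin{lem}\label{l:est}
Let $v$ have size $(\epsilon,m)$ with $\epsilon\le\Lambda^{-C}$, and let $j\le k$. Then $v$ is admissible, $G_j(v)$ is supported in $X_{2\Lambda}$, and
\begin{equation}\label{e:est}
\p_t^nG_j(tv)=O_\Lambda(\epsilon^n\Lambda^Cm^{2j}),\qquad n=1,2,3,\quad t\in[0,1].
\end{equation}
At $t=0$, the first derivative is the $y$-integral of a fixed linear differential operator applied to $v$. For $j\geq1$ the second derivative at $t=0$ is
\begin{equation}\label{e:second}
[s^{2j}]\,x_*\big(\p_t\cW_s\ \Xi\big)\big|_{t=0}+O_\Lambda(\epsilon^2\Lambda^Cm^{2j-1}).
\end{equation}
\end{lem}
\begin{proof}
Put $\Delta=\cW_s-x$. Formula \eqref{e:var} and the fundamental theorem of calculus give
\begin{equation}\label{e:push}
\p_tI=-x_*\Xi+\p_x\int_0^1(x+t'\Delta)_*(\Delta\,\Xi)\,\dd t' .
\end{equation}
The term $x_*\Xi$ is independent of $s$, since $\alpha(\xi)$ has zero mean on the fibres. So for $j\ge1$ the function $\p_tG_j(tv)$ is the coefficient of $s^{2j}$ in the integral.

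Substitute $s=\varsigma/m$ and consider the coefficients of order at most $2k+1$ in $\varsigma$. By Lemma~\ref{l:nf}(b), those of $\Delta$ are polynomials in $B^{-1}$ and in the scaled derivatives $(m^{-1}\p_q)^\gamma$ of $A$, $B$ and $m^{-1}\tau'$. Hence they are $O_\Lambda(1/m)$ at $t=0$, and for $n\geq1$ their $n$-th derivatives in $t$ are $O_\Lambda(\epsilon^n\Lambda^C)$. The coefficients of $\varsigma\,\Xi$ are $O_\Lambda(\epsilon)$, and those of $\varsigma\,\p_t\Xi$ are $O_\Lambda(\epsilon^2)$.

The constant term $\Delta_0$ of $\Delta$ is $O_\Lambda(\epsilon)$ and has the support of $v$. This gives admissibility and the support of $G_j$. It also shows that $x\mapsto x+t'\Delta_0$ is, for fixed $y$, a diffeomorphism close to the identity in the variable $\Lambda x$. For any form $\Xi'$ we have
\[
(x+t'\Delta)_*\Xi'=\sum_{n\ge0}\frac{(-t'\p_x)^n}{n!}(x+t'\Delta_0)_*\big((\Delta-\Delta_0)^n\,\Xi'\big),
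\]
and the sum is finite at each order in $\varsigma$. Each $\p_x$ costs a factor $\Lambda$ and each $\p_t$ gains a factor $\epsilon\Lambda^C$, whence \eqref{e:est}. At $t=0$ we have $\Delta_0=0$, which gives the claim on the first derivative. In the second derivative, every term other than the one in \eqref{e:second} contains a factor $\Delta|_{t=0}=O_\Lambda(1/m)$.
\end{proof}

Let $J_0,J_1$ be the Bessel functions, and define quadratic forms $Q_j$ on $\R^2$ by
\[
\mathcal B(z)=pJ_0(z)-\tilde p\,J_1(z)/z,\qquad\mathcal B(z)^2=\sum_{j\geq0}Q_j(p,\tilde p)z^{2j}.
\]
The classical formula
\[
J_aJ_{a'}(z)=\sum_{n\ge0}\frac{(-1)^n(a+a'+2n)!\,(z/2)^{a+a'+2n}}{n!\,(a+n)!\,(a'+n)!\,(a+a'+n)!}
\]
gives
\[
Q_j=\frac{(-1)^j(2j)!}{4^j\,j!^4}\Big(p^2-\frac{2j+1}{(j+1)^2}\,p\tilde p+\frac{2j+1}{2(j+1)^2(j+2)}\,\tilde p^2\Big).
\]
The bracket has discriminant $j(2j+1)/\big((j+1)^4(j+2)\big)$. So \emph{$Q_j$ is indefinite for every $j\ge1$}.

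It follows that the vectors $\big(\nu^{2j}Q_j(p,\tilde p)\big)_{1\le j\le k}$, with $\nu>0$, lie in no closed half-space of $\R^k$ bounded by a hyperplane through $0$. Indeed, given a non-zero linear form, look at its last non-zero coefficient and let $\nu\to\infty$. Thus we can fix finitely many triples $(p_i,\tilde p_i,\nu_i)$ whose vectors $\mathbf q_i$ span $\R^k$ and satisfy a linear relation with positive coefficients. This is an open condition, so we may take the $\nu_i$ distinct.

\begin{lem}\label{l:step}
There is an integer $\kappa\geq2$, depending only on $k$, with the following property. Fix numbers $\gamma_r\ge1$, $r\geq0$. For $\Lambda$ large put $m=\Lambda^\kappa$, $\varpi_0=m$ and $\varpi_j=m^{2j}$ for $j\geq1$. Let $Y$ be an interval of length $1/\Lambda$ in the sector, and let $h_0,\dots,h_k$ be supported in $X_\Lambda$ with
\begin{equation}\label{e:hyp}
\|h_j\|_{C^r}\le\gamma_r\Lambda^r\varpi_j\,d\quad\text{for all }r,
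\end{equation}
where $d\le m^{-3/2}$. Then there is an admissible $v$ supported in $X_{2\Lambda}\times Y$ such that, for all $r$, $N$ and $j\le k$,
\[
\|v\|_{C^r}\le C_r\sqrt d\,m^{2r+1},\qquad\|G_j(v)-h_j\|_{C^r}\le C_{r,N}\Lambda^r\varpi_j\big(\Lambda^{-1}d+\Lambda^{-N}\big).
\]
\end{lem}
\begin{proof}
We may assume $d>0$. Let $\beta(y)$ and $\beta'(y)$ be fixed non-negative bump functions rescaled to the two halves of $Y$. We take $v=v'+v''$, with one summand over each half.

\emph{The order zero.} Let $v'=(f',0)$ with $f'=-h_0\beta'/(2\int\beta'x\varrho\,\dd y)$. By \eqref{e:push}, the derivative of $G_0(tv')$ at $t=0$ is $-2\int f'x\varrho\,\dd y=h_0$. The size of $v'$ is $(\Lambda md,\Lambda)$. So Lemma~\ref{l:est} gives
\[
G_0(v')-h_0=O_\Lambda(m^2d^2\Lambda^C),\qquad G_j(v')=O_\Lambda(md\Lambda^C)\quad(j\ge1).
\]
For $\kappa$ large these errors are $O_\Lambda(\varpi_jd/\Lambda)$.

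\emph{The higher orders.} Put $\epsilon=\sqrt{\Lambda d}$ and $\phi_i=\nu_imy$. For functions $c_i(x)=O_\Lambda(1)$ supported in $X_{2\Lambda}$, let $v''=(f,\alpha)$ with
\[
f=\epsilon\beta\sum_ic_i\,p_i\cos\phi_i,\qquad\alpha=-\epsilon\beta\sum_ic_i\,\tilde p_i\,\frac{\sin\phi_i}{\nu_im}\,\varrho\,\dd x .
\]
It has size $(\epsilon,m)$, and $\dd\alpha/\sigma=\epsilon\beta\sum c_i\tilde p_i\cos\phi_i+O_\Lambda(\epsilon\Lambda/m)$. The first derivative of $G_j(tv'')$ at $t=0$ is $O_\Lambda(\Lambda^{-N})$ for every $N$, by repeated integration by parts in $y$.

We now compute \eqref{e:second}. Define an angle $\theta'$ on the fibres by $\dd y(\xi^\perp)=|\dd y|\cos\theta'$, and put $z_i=sx\nu_im|\dd y|$. The means of a plane wave over a circle and over a disc are its value at the centre times $J_0(z)$ and $2J_1(z)/z$, where $z$ is the radius times the wave number. So Lemma~\ref{l:nf}(c) gives
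\[
\p_t\cW_s|_{t=0}=2x\epsilon\beta\sum_ic_i\,\mathcal B_i(z_i)\cos(\phi_i+z_i\cos\theta'),
\]
with an error $O_\Lambda(\epsilon\Lambda^C/m)$ in each coefficient of $\varsigma=sm$. Evaluating $\sigma$ on $(\xi,\xi^\perp)$ at $\theta'=0$ shows that $\varrho\,\dd x(\xi)=b|\dd y|^{-1}\cos\theta'$ plus a multiple of $\sin\theta'$. Hence, up to terms odd in $\theta'$,
\[
\Xi|_{t=0}=\frac{\epsilon\beta}\pi\sum_ic_i\Big(p_i\cos\phi_i+\frac{\tilde p_i}{z_i}\cos\theta'\sin\phi_i\Big)\tau\wedge\mu .
\]
The odd terms integrate to zero against the previous expression. Terms of the product that oscillate in $y$ gain a factor $\Lambda/m$ after one integration by parts, and all terms with different indices are of this kind. The mean over $\phi_i$ and $\theta'$ of $\cos(\phi_i+z_i\cos\theta')$ times the $i$-th bracket is $\frac12\mathcal B_i(z_i)$. Since $\mu=x\varrho\,\dd x\wedge\dd y$, Taylor's formula in $t$ yields, for $1\le j\le k$,
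\begin{gather*}
G_j(v'')=\epsilon^2m^{2j}R_j\sum_ic_i^2\,\nu_i^{2j}Q_j(p_i,\tilde p_i)+O_\Lambda\big(m^{2j}\epsilon^2\Lambda^C(m^{-1}+\epsilon)+\Lambda^{-N}\big),\\
R_j(x)=x^{2j+2}\int\beta^2\varrho\,|\dd y|^{2j}\,\dd y .
\end{gather*}
Moreover $G_0(v'')=O_\Lambda(\epsilon^2\Lambda^C+\Lambda^{-N})$. For $\kappa$ large all these errors are as allowed.

It remains to choose the $c_i$. The form of $y$ near the poles gives $R_j\ge c/\Lambda$ and $|\p_x^rR_j|\le C_r\Lambda^rR_j$ on $X_{2\Lambda}$. So the vector $\mathbf h=\big(h_j/(\epsilon^2m^{2j}R_j)\big)_{1\le j\le k}$ is $O_\Lambda(1)$. Choose linear forms $l_i$ with $\sum l_i(\cdot)\mathbf q_i=\mathrm{id}$, and constants $t_i\geq1+\sup|l_i(\mathbf h)|$, independent of the parameters, with $\sum t_i\mathbf q_i=0$. Let $\zeta=O_\Lambda(1)$ be supported in $X_{2\Lambda}$ and equal to $1$ on $X_\Lambda$. Then $c_i=\zeta\sqrt{t_i+l_i(\mathbf h)}$ is $O_\Lambda(1)$ and solves $\sum c_i^2\mathbf q_i=\mathbf h$.

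Additivity gives the estimate for $G_j(v)$. Finally, the sizes of $v'$ and $v''$ give $\|v\|_{C^r}\le C_r(\epsilon+\Lambda md)\Lambda^{1/2}(\Lambda^{1/2}m)^r\le C'_r\sqrt d\,m^{2r+1}$.
\end{proof}

\subsection{The iteration}
\begin{lem}\label{l:iter}
Fix a sector, $k\ge1$, $R\in\N$ and $\delta>0$. The equations $G_j(v)=e_j$, $0\le j\le k$, have an admissible solution supported in the sector in each of the following cases.
\begin{enumerate}[(a)]
\item $(e_0,\dots,e_k)$ lies in a suitable neighbourhood of $0$ in $\cF^{k+1}$. Then we can achieve $\|v\|_{C^R}<\delta$.
\item $e_0=\dots=e_{k-1}=0$ and $e_k\in\cF$ is arbitrary. Then we can achieve $\|v\|_{C^R}<\delta$ if $k\ge2R+2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda_n=2^n\Lambda_0$ and $m_n=\Lambda_n^\kappa$. For $\Lambda_0$ large, the sector contains disjoint intervals $Y_n$ of length $1/\Lambda_n$. For $h\in\cF$ define $S_nh$ as follows: extend $h$ by zero, convolve at scale $1/\Lambda_n$ with a Schwartz kernel of integral one whose higher moments vanish, and multiply by a cut-off $O_{\Lambda_n}(1)$ supported in $X_{\Lambda_n}$ and equal to $1$ on $X_{\Lambda_n/2}$. As $h$ is flat at the endpoints, $\|h-S_nh\|_{C^0}\le C\Lambda_n^{-1}\|h\|_{C^1}$ and
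\[
\|S_nh\|_{C^{r'}}\le C_{0,r'}\Lambda_n^{r'}\|h\|_{C^0},\qquad\|(S_n-S_{n-1})h\|_{C^{r'}}\le C_{r,r'}\Lambda_n^{r'-r}\|h\|_{C^r}.
\]
Put $\gamma_{r'}=1+\max_{r\le r'}C_{r,r'}$. Then $C_{r,r'}\le C_r\gamma_{r'}$ for all $r,r'$.

We define targets $h^n\in\cF^{k+1}$, perturbations $v_n$ and errors $E^n$ inductively. The targets are determined by
\[
\sum_{i\le n}h^i=S_n\Big(e-\sum_{i<n}E^i\Big).
\]
Let $d_n$ be the least $d$ for which $h^n$ satisfies \eqref{e:hyp} with $\Lambda=\Lambda_n$. Let $v_n$ be given by Lemma~\ref{l:step} over $Y_n$, and put $E^n=(G_j(v_n))_{j\le k}-h^n$. Thus $h^0=S_0e$ and, for $n\geq1$,
\[
h^n=(S_n-S_{n-1})\Big(e-\sum_{i<n-1}E^i\Big)-S_nE^{n-1}.
\]
The weights $\varpi_j$ increase with $\Lambda$. So Lemma~\ref{l:step} with $N=r+1$ gives, for every $r$,
\[
\Lambda_n^rd_n\le C_r\Big(D_r+1+\sum_{i<n}\Lambda_i^{-1}\cdot\Lambda_i^rd_i\Big),\qquad D_r=\Lambda_0^r\max_j\frac{\|e_j\|_{C^r}}{\varpi_j(\Lambda_0)} .
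\]
Since $\sum\Lambda_i^{-1}\le2$, the discrete Gronwall inequality yields
\begin{equation}\label{e:gron}
d_n\le C_r'(D_r+1)\Lambda_n^{-r},
\end{equation}
with $C'_r$ independent of $n$ and $\Lambda_0$, as long as the construction can be continued.

In case (a), take $r=\kappa(4R+4)$ and let the neighbourhood be $\{D_r<1\}$. Then $d_n\le Cm_n^{-4R-4}$ and $\|v_n\|_{C^R}\le Cm_n^{-1}$. In case (b), take $r=2k\kappa$, so that $D_r=\|e_k\|_{C^r}$ does not depend on $\Lambda_0$. Then $d_n\le Cm_n^{-2k}$ and $\|v_n\|_{C^R}\le Cm_n^{2R+1-k}$. In both cases, for $\Lambda_0$ large, the condition $d_n\le m_n^{-3/2}$ holds at every step, and $\sum\|v_n\|_{C^R}<\delta$ whenever this is claimed.

Now \eqref{e:gron} holds for all $n$ and $r$. Hence $v=\sum v_n$ and $\sum E^n$ converge in $C^\infty$. By additivity, $(G_j(v))_{j\le k}$ is the limit of $S_n(e-\sum_{i<n}E^i)+\sum_{i\le n}E^i$, which is $e$.
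\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flex}]
Choose infinitely many disjoint intervals in the sector. For (ii), solve the equations of index at most $2R+1$ over the first interval by Lemma~\ref{l:iter}(a), with $C^R$-norm less than $\delta/2$. For $k=2R+2,2R+3,\dots$ in turn, use Lemma~\ref{l:iter}(b) over a new interval to correct $G_k$ without changing $G_0,\dots,G_{k-1}$. The $k$-th correction can be taken smaller than $2^{-k}\delta$ in $C^{\lfloor k/2\rfloor-1}$. The sum converges in $C^\infty$ and solves all the equations. For (i), use only (b), starting from $k=1$.
\end{proof}

\section{The case of infinite order}\label{s:inf}
In this last section we construct systems of infinite order and then destroy their trapping regions.

\subsection{Existence}
Theorem~\ref{t:flex} does not change the jets at the poles, so we prescribe these first.

\begin{lem}\label{l:jets}
Fix a sign $\pm$ and $x_0>0$. Let $T$ be a formal series in $s^2$ and $x-x_0$ with no constant term and with $\pm\p_xT(0,x_0)>0$. There is a germ $(A,B)$ at $0\in\R^2$ such that $w(0)=x_0$, $\pm w$ has a non-degenerate minimum at $0$, and, for $\tau=\dd\theta$, the function
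\[
\mathcal A(s,x)=\int_{\{\pm(W_s-x)\le0\}}\sigma
\]
has Taylor series $T$.
\end{lem}
\begin{proof}
Give degree one to $q$ and $s$, and degree two to $x-x_0$. Start with $B=1$ and $w=x_0\pm Q(q)$, where $Q$ is a positive definite quadratic form which is \emph{not} a multiple of $|q|^2$. Up to terms of higher degree,
\[
W_s=x_0\pm Q+cs^2,\qquad\mathcal A=\pi(\det Q)^{-1/2}h,\qquad h=\pm(x-x_0-cs^2).
\]
Multiplying $A$ by $1+t|q|^2$ and $B$ by its square preserves $w$. By \eqref{e:larmor} it changes $c$ by a non-zero multiple of $t$. So we can match $T$ in degree two.

Next multiply $A$ by $1+f$, where $f$ is a homogeneous polynomial of degree $2n\ge4$. By Lemma~\ref{l:nf}(b) and (c), $W_s(q)$ changes by $2x_0\langle f\rangle_{\p D}$ plus terms of degree above $2n$, where $D$ has centre $q$ and radius $s\sqrt{x_0}$. Rescaling the variables according to their degrees, we see that $\mathcal A$ is unchanged below degree $2n$. In degree $2n$ it changes by a fixed non-zero multiple of the mean of $\langle f\rangle_{\p D}$ over the ellipse $\{Q=h\}$, taken with respect to the time of the Hamiltonian flow of $Q$. For $f=(\zeta\cdot q)^{2n}$ this double mean is
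\[
\sum_{i=0}^nc_i\,\big(s^2|\zeta|^2\big)^i\big(hQ^*(\zeta)\big)^{n-i},\qquad c_i>0,
\]
where $Q^*$ is the dual form. The ratio $Q^*(\zeta)/|\zeta|^2$ takes infinitely many values. By Vandermonde's determinant these polynomials span all homogeneous polynomials of degree $n$ in $(s^2,h)$. Thus $T$ can be matched degree by degree, and Borel's lemma gives the germ.
\end{proof}

\begin{thm}\label{t:exist}
The set $\mathcal Z$ is not empty, and every finite order occurs.
\end{thm}
\begin{proof}
Let $T=\sum s^{2j}T_j(x)$ be affine in $x$, vanish at $x=(1+2\pi s^2)^{-1}$, and equal $2+4\pi s^2$ at $x=2$. Then $T_0=2(x-1)$, and the integral of $T$ between these two points is $1+4\pi s^2$.

Lemma~\ref{l:jets} gives a germ with a minimum $x_0=1$ realizing $T$, and a germ with a maximum $x_0=2$ realizing $2+2\pi s^2x-T$. Extend the two conformal structures, the forms $\sigma$ and the functions $w$ to a simple system on $S^2$. Take $\tau=\dd\theta$ near both poles, as Lemma~\ref{l:var} allows. The function $I_0'$ is positive and $I_0'-2$ is flat at both endpoints. Multiplying $g$ and $\sigma$ by $2/I_0'(w)$ preserves $w$ and the jets at the poles. After doing so we have $I_0=T_0$, $\Sigma=2$ and $\area(g)=\int w\sigma=3$.

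Near $x=1$ we have $I=\mathcal A$, and near $x=2$ we have $I=\Sigma+2\pi s^2x-\mathcal A$. So every $I_j-T_j$ is flat at both endpoints. By \eqref{e:ends}, $x_-(s)=(1+2\pi s^2)^{-1}$ and $x_+(s)=2$. By \eqref{e:mean}, the integral of $I$ between them is $1+4\pi s^2$, as for $T$. Therefore $\int_1^2(T_j-I_j)=0$, and $e_j=\int_1^x(T_j-I_j)$ belongs to $\cF$.

Theorem~\ref{t:flex}(i) now gives a system with $I=T$, which lies in $\mathcal Z$. Applying it once more, with $e_k\ne0$ and all other $e_j$ zero, gives a system of order $k$, for any $k\geq1$. Order zero is clear.
\end{proof}

\subsection{Loss of trapping}
\begin{lem}\label{l:drift}
Let $u\in\mathcal Z$, let $X\subset(x_-,x_+)$ be a compact interval, and let $R\ge3$ and $\delta>0$. There are a speed $s<\delta$ and an admissible $v$ with $G(v)=0$ and $\|v\|_{C^R}<\delta$, such that no magnetic geodesic of $u+v$ with speed $s$ stays in $\{x\in X\}$ for all positive times.
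\end{lem}
\begin{proof}
Put $k=2R+1$; exponents $C$ depend only on $k$. Let $\epsilon=s^{N_1}$, with $N_1$ large in terms of $k$. Truncate the normal form at an order $N$ which is large in terms of $N_1$. Choose a ray $\{y=y_0\}$, followed by three disjoint closed intervals $Y_1,Y_2,Y_3$. We work on a compact annulus slightly larger than $\{x\in X\}$, cut along the ray.

\emph{Step 1: the speed.} Put $\bar x=W_s$. With $\sigma_s$ as in Remark~\ref{r:dyn}, define $\phi$ by $\sigma_s=\frac12\dd\bar x\wedge\dd\phi$ and $\phi=0$ on the ray. It is smooth in $s$, and $\p_y\phi>0$. With $\Theta=\theta-\phi/s^2$, the normal form becomes $\frac12s^2\dd\bar x\wedge\dd\Theta$. So its characteristics are the lines on which $\bar x$ and $\Theta$ are constant. Its return map to the ray is
\begin{equation}\label{e:ret}
(\bar x,\theta)\mapsto\big(\bar x,\ \theta+2s^{-2}\p_xI(s,\bar x)\big).
\end{equation}
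As $u$ has infinite order, $2\p_xI=\Phi(s)+O(s^{N-C})$ for a polynomial $\Phi$ with $\Phi(0)>0$. We let $s\to0$ along a sequence with $\Phi(s)\in2\pi s^2\N$. Then \eqref{e:ret} is the identity up to $O(s^{N-C})$.

\emph{Step 2: a resonant wave.} Put $\psi=\phi-sw|\dd\phi|$, and let $v_1=(f,\alpha)$ with
\[
f=\epsilon\re\big(c_1e^{i\psi/s^2}\big),\qquad\alpha=s\epsilon\re\big(c_2e^{i\psi/s^2}\big)\,\dd x .
\]
The complex functions $c_1,c_2$ will be affine in $s$ and supported in a fixed compact part of the sector over $Y_1$, away from the poles. Let $S(\bar x,\Theta)$ be the integral of $\Psi_s^*(sf\lambda-\alpha)$ along the characteristic $(\bar x,\Theta)$.

Since $\pi\Psi_s=q-sw\xi^\perp+O(s^2)$, we have $\psi\circ\pi\circ\Psi_s=\phi+s\Gamma$, where $\Gamma$ is smooth in $(s,q,\xi)$ and
\[
\Gamma|_{s=0}=-w\,\dd\phi(\xi^\perp)-w|\dd\phi| .
\]
On each fibre $\Gamma$ has exactly two critical points, both non-degenerate, with values $\Gamma_+=O(s)$ and $\Gamma_-$. At $s=0$ they are the unit vectors $\pm\xi_0$ in $\ker\dd\phi$, and $\dd x(\xi_0)\neq0$. The image of the characteristic under $\pi\Psi_s$ has $\phi$-derivative $s^{-1}(w\xi+O(s))$. Therefore
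\[
S=\epsilon\re\int e^{i\phi/s^2}e^{i\Gamma/s}c\ \dd\phi,\qquad c=w\big(c_1-c_2\,\dd x(\xi)\big)+O(s),
\]
with $c$ smooth in $(s,q,\xi)$.

Expand $e^{i\Gamma/s}c=\sum_nc^{(n)}(q)e^{in\theta}$ and substitute $\theta=\Theta+\phi/s^2$. Derivatives of order $r$ of $c^{(n)}$ are $O(s^{-r})$, uniformly in $n$. For $n\ne-1$, each integration by parts in $\phi$ therefore gains a factor $s/|n+1|$. So these terms contribute $O(s^\infty)$ to $S$ in $C^1$. For $n=-1$, stationary phase in $\theta$ gives
\[
c^{(-1)}=s^{1/2}\big(e^{i\Gamma_+/s}a_++e^{i\Gamma_-/s}a_-\big).
\]
Here $a_\pm$ have asymptotic expansions in powers of $s$, depending linearly and locally on $c_1,c_2$. Their leading terms are nowhere vanishing multiples of $c_1\mp c_2\,\dd x(\xi_0)$. We can thus choose $c_1,c_2$, order by order, so that in $C^1$
\[
a_-=O(s^2),\qquad e^{i\Gamma_+/s}a_+=x\beta+O(s).
\]
Here $\beta$ is a bump function over $Y_1$ with $\int\beta\,\dd\phi=1$ at $s=0$ along the levels of $x$ near $X$. As $e^{i\Gamma_-/s}a_-=O(s)$ in $C^1$, we obtain near $X$
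\begin{equation}\label{e:S}
S=\epsilon s^{1/2}\big(\bar x\cos\Theta+O(s)\big)\quad\text{in }C^1 .
\end{equation}

\emph{Step 3: restoring the low orders.} Apply Lemma~\ref{l:est} with $\Lambda$ fixed and with $\psi$ in place of $y$. Its proof is uniform in $s$, since the coordinates $(x,\psi)$ depend smoothly on $s$ near the support of $v_1$. The size of $v_1$ is $(\epsilon/s,s^{-2})$, and the linear term is $O(s^\infty)$ by integration by parts in $\psi$. Hence, for $j\le k$,
\[
G_j(v_1)=O(\epsilon^2s^{-C})\quad\text{in every }C^r\text{-norm}.
\]
In particular these functions tend to zero in $\cF$. Let $R'\geq R$ be large in terms of $N$. For small $s$, Theorem~\ref{t:flex}(ii) gives $v_2$ over $Y_2$, in a fixed small $C^{R'}$-ball of radius at most $\delta/3$, with
\[
G_j(v_2)=-G_j(v_1)\quad(j\le k),\qquad G_j(v_2)=0\quad(j>k).
\]
The truncated normal form of $u+v_2$ has error $O(s^N)$, uniformly in $v_2$. By locality it agrees with that of $u$ from the ray to the end of the sector over $Y_1$. Its return map \eqref{e:ret} is the identity up to $O(\epsilon^2s^{-C}+s^{N-C})$.

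\emph{Step 4: the return map.} Adding $v_1$ adds $\dd(sf\lambda-\alpha)$ to $\omega_s$. In the coordinates $(\bar x,\Theta,\phi)$, with $\phi$ as time, this changes the equation of the characteristics by $O(\epsilon s^{-C})$ in $C^1$, on a bounded time interval. First-order perturbation theory shows that the return map of $u+v_1+v_2$ at speed $s$ is
\[
(\bar x,\Theta)\mapsto(\bar x,\Theta)+2s^{-2}\big(\p_\Theta S,-\p_{\bar x}S\big)+O(\epsilon^2s^{-C}+s^{N-C}).
\]
By \eqref{e:S}, each return decreases the bounded function $\bar x\sin\Theta$ by $2\epsilon s^{-3/2}(\bar x+o(1))$, and $\bar x\ge x_->0$. So no orbit stays in $\{x\in X\}$ for all positive times. We now fix $s<\delta$ so small that this holds and $\|v_1\|_{C^R}<\delta/3$.

\emph{Step 5: restoring the high orders.} By compactness, all orbits of speed $s$ leave $\{x\in X\}$ within a uniform time. This persists under $C^3$-small perturbations. The sequence $-G(v_1+v_2)$ vanishes in all indices $j\le2R+1$. So by Theorem~\ref{t:flex}(ii) it equals $G(v_3)$ for some $v_3$ over $Y_3$ with arbitrarily small $C^R$-norm. Take $v=v_1+v_2+v_3$.
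\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:infinite}]
The set $\mathcal Z$ is closed in the open set of simple systems, so it is a Baire space. Theorem~\ref{t:exist} gives the existence statements. Let $\mathcal O_n\subset\mathcal Z$ consist of the systems having a speed $s<1/n$ at which no forward orbit stays in
\[
\{\min w+1/n\le w\le\max w-1/n\}.
\]
This set is open by compactness. It is dense by Lemma~\ref{l:drift}, applied to a slightly larger interval. The systems in the residual set $\bigcap_n\mathcal O_n$ have the required speeds $s_n$.

Take such a system and an embedded circle $L$. If $L$ avoids the poles, let $U$ be a neighbourhood whose closure also avoids them. For large $n$ no orbit of speed $s_n$ stays in $U$, so both (1) and (2) fail. If $L$ contains a pole, choose a regular point $q\in L$ of $w$. The level circle through $q$ is not $L$, so it contains a point $q'\notin L$. By Remark~\ref{r:dyn}, slow magnetic geodesics starting at $q$ follow this circle and come arbitrarily close to $q'$. So (2) fails again.
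\end{proof}

\end{document}
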